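\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kc}{\textsc{$k$-Center}}
\newcommand{\gti}{\textsc{GT}$_\leq$}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\dist}{dist}

\title{The Hardness of the $k$-Center Problem in Planar Networks\\ of Constant Highway Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \kc{} problem asks for $k$ vertices of a graph with edge lengths that minimize the largest distance from a vertex to its nearest chosen vertex. Feldmann and Marx proved that it is W[1]-hard on planar graphs of constant doubling dimension when $k$, the pathwidth $p$, and the highway dimension $h$ are all parameters. Blum added the skeleton dimension $s$ to this list. Their bounds on $h$ and $s$ grow polynomially with $k$. We prove that on planar graphs of maximum degree $4$ and constant doubling dimension, the problem is W[1]-hard for $(k,p)$ even if $h$ and $s$ are \emph{absolute constants}. Under the Exponential Time Hypothesis we exclude running time $f(k,p)\cdot n^{o(p+k^{1/2-\eps})}$ for $h,s=O(1/\eps)$, and running time $f(k,p)\cdot n^{o(p+\sqrt k)}$ for $h,s=O(\log k)$.

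We also show that a $(2-\eps)$-approximation is NP-hard to compute on planar graphs whose doubling, highway, and skeleton dimensions are all constant. This proves a conjecture of Disser, Feldmann, Klimm, and K\"onemann.
\end{abstract}

\section{Introduction}

An instance of \kc{} consists of an $n$-vertex graph $G=(V,E)$ with positive rational edge lengths and an integer $k$. We write $\dist$ for the shortest-path distance and $B_v(r)$ for the set of vertices at distance at most $r$ from $v$. A solution is a set of at most $k$ vertices, the \emph{centers}. Its \emph{cost} is the least $\rho$ such that the balls of radius $\rho$ around the centers cover $V$, and this cost is to be minimized. The problem models the placement of facilities such as depots or fire stations, so its complexity on road networks is of particular interest.

There is a polynomial-time $2$-approximation~\cite{HS}, and any smaller factor is NP-hard to achieve even on planar graphs~\cite{Ple}. Planar instances can be solved exactly in time $n^{O(\sqrt k)}$~\cite{MP}. Feldmann and Marx~\cite{FM} studied whether further properties of transportation networks make the problem fixed-parameter tractable (FPT). They showed that on planar graphs of constant doubling dimension it is W[1]-hard for the parameter $(k,p,h)$, where $p$ is the pathwidth and $h$ the highway dimension. They also excluded running time $f(k,p,h)\cdot n^{o(p+\sqrt{k+h})}$ under the Exponential Time Hypothesis (ETH). The strongest result of this kind that we know of is due to Blum~\cite{Blum20}. It includes the skeleton dimension $s$ as a further parameter and excludes running time $f(k,p,h,s)\cdot n^{o(p+s+\sqrt{k+h})}$.

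These reductions guarantee only $h=O(k)$ and, in Blum's case, $s=O(\sqrt k)$. They leave open whether \kc{} is FPT in $k$, or even solvable in polynomial time, for every fixed value of $h$ or $s$. We show that it is not, under the usual assumptions.

\begin{thm}\label{thm:main}
Restrict \kc{} to planar graphs of maximum degree $4$ and doubling dimension $O(1)$, and let $f$ be any computable function.
\begin{enumerate}
\item[(a)] The problem is \textup{W[1]}-hard for the parameter $(k,p)$, even if $h,s=O(1)$.
\item[(b)] Under ETH, for no $\eps\in(0,\frac12)$ is there an $f(k,p)\cdot n^{o(p+k^{1/2-\eps})}$ time algorithm, even if $h,s=O(1/\eps)$.
\item[(c)] Under ETH there is no $f(k,p)\cdot n^{o(p+\sqrt k)}$ time algorithm, even if $h,s=O(\log k)$.
\end{enumerate}
\end{thm}

Part~(c) implies the ETH bounds of both~\cite{FM} and~\cite{Blum20}, with exponentially smaller $h$ and $s$. Its exponent $\sqrt k$ is optimal by~\cite{MP}. Part~(b) comes arbitrarily close to this exponent with constant $h$ and $s$. We do not know whether exactly $\sqrt k$ can be reached with constant $h$. As in~\cite{Blum20}, and unlike in~\cite{FM}, the edge lengths in Theorem~\ref{thm:main} can be exponentially large. They have polynomially many bits.

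We now recall the parameters. The first one generalizes the dimension of a normed space.

\begin{dfn}
A metric has \emph{doubling dimension} at most $d$ if, for all $r>0$, each ball of radius $2r$ can be covered by $2^d$ balls of radius $r$.
\end{dfn}

The next two express that long shortest paths merge into a few main roads.

\begin{dfn}[\cite{AFGW,FFKP}]\label{dfn:hd}
Fix a constant $c\geq4$. A graph has \emph{highway dimension} at most $h$ if, for every vertex $v$ and every $r>0$, some $h$ vertices of $B_v(cr)$ together hit all shortest paths inside $B_v(cr)$ that are longer than $r$.
\end{dfn}

\begin{dfn}[\cite{KV}]\label{dfn:sd}
Regard the edges of a shortest-path tree with root $v$ as intervals. For $r>0$, count the points at distance $r$ from $v$ that have a descendant at distance at least $3r/2$ from $v$. The \emph{skeleton dimension} is the largest such count over all roots, trees, and radii.
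\end{dfn}

Our results hold for every choice of $c$, and the implied bounds on $h$ depend polynomially on it. They also hold for the more restrictive definition in~\cite{ADFGW}, and if shortest paths are required to be unique (Remark~\ref{rem:variants}). The version based on shortest path covers, used in~\cite{Fel,DFKK}, is more permissive than Definition~\ref{dfn:hd}, so it is covered too.

Becker, Klein, and Saulpic~\cite{BKS} noted that it was unknown whether \kc{} is NP-hard to approximate for constant $h$. Hardness within a factor $2-\eps$ was known for $h=O(\log^2n)$~\cite{Fel} and for $s=O(\log^2n)$~\cite{Blum19}. Disser et al.~\cite{DFKK} conjectured that it holds for constant $h$, and Blum~\cite{Blum19} asked about constant $s$. Our construction settles both questions.

\begin{thm}\label{thm:apx}
There is a constant $h_0$ such that, for every $\eps>0$, it is \textup{NP}-hard to approximate \kc{} within a factor $2-\eps$ on planar graphs of maximum degree $4$ whose doubling, highway, and skeleton dimensions are at most $h_0$. This holds with polynomially bounded integer edge lengths.
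\end{thm}

Hence, unless P=NP, there is no approximation scheme parameterized by $h$ alone, and not even a parameterized $(2-\eps)$-approximation. These possibilities were left open in~\cite{FM} and~\cite{Fel}, respectively.

\begin{dfn}
A \emph{path decomposition} is a sequence of vertex sets, called bags, such that each edge lies inside some bag and each vertex occurs in a non-empty run of consecutive bags. The \emph{pathwidth} is the least $p$ for which there is such a sequence with bags of size at most $p+1$.
\end{dfn}

The hard instances of~\cite{FM,Blum20} look like uniform grids at large scales, and so they contain many disjoint long shortest paths. We instead place our gadgets in the faces of a weighted \emph{host grid}, whose coarser subgrids are slightly faster than its finer ones. The edge lengths of the host vary so slowly that it is locally almost uniform at every scale, which bounds the doubling dimension. A randomized rounding argument shows that long shortest paths nevertheless move onto the coarse subgrids. The host edges are too long to help in covering the gadgets, but short enough to carry all long-distance traffic.

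\subsection{Related work}

Making coarser roads faster is an established idea. It appears in the generative model of Abraham et al.~\cite{AFGW} and in the binary road hierarchy of Aldous~\cite{Ald}. Kosowski and Viennot~\cite{KV} use it to obtain an $n$-vertex grid with $s=O(\log n)$, but that grid has $h=\Omega(\sqrt n)$. The hardness results of~\cite{Fel,Blum19} embed doubling metrics into graphs with $h$ or $s$ of order $\log^2n$, without ensuring planarity. Our gadgets reuse two ideas: the cycle of four synchronized centers, with paths that test inequalities, from~\cite{FM}, and the ladder with doubling edge lengths from~\cite{Blum20}. The new ingredients are the host grid, its analysis, and the way instances are embedded in it.

If $k$ is a parameter, approximation does help: there are parameterized approximation schemes for $(k,d)$~\cite{FM} and, when $c>4$, for $(k,h)$~\cite{BKS}. On the structural side, it was suggested in~\cite{FFKP} that the treewidth might be at most $h$ times a polylogarithm of the aspect ratio. Disser et al.~\cite{DFKK} excluded this under a complexity assumption. Our host grid is an unconditional counterexample, since it is a square grid with constant $h$ and polynomial aspect ratio.

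\section{The reduction}\label{sec:red}

Like~\cite{FM,Blum20}, we start from \textsc{Grid Tiling with Inequality} (\gti)~\cite{MS}. An instance $\I$ consists of non-empty sets $S_{x,y}\subseteq[q]^2$ for $x,y\in[\kappa]$, where $[q]=\{1,\dots,q\}$. A solution picks a pair $(a_{x,y},b_{x,y})$ from each $S_{x,y}$ such that $a_{x,y}\leq a_{x+1,y}$ and $b_{x,y}\leq b_{x,y+1}$ whenever both sides are defined. This problem is W[1]-hard for $\kappa$, and under ETH it cannot be solved in time $f(\kappa)\cdot q^{o(\kappa)}$~\cite{book}. We assume $\kappa,q\geq2$.

The reduction has an integer parameter $t\geq t_0$, where $t_0$ is a sufficiently large absolute constant. Constants hidden in $O(\cdot)$ depend neither on $t$ nor on the instance.

\subsection{Construction}

\paragraph{The host grid.}
Let $N=2^m$ satisfy $\kappa\leq N<2\kappa$, and let $\beta=2+1/t$. For $0\leq j\leq m$ let $I_j$ be the set of multiples of $2^j$ in $[0,N]$. We define $u\colon I_0\to\mathbb Q$ by a recursion similar to that of Stern's diatomic sequence. Put $u(0)=u(N)=1$. For $j=m,\dots,1$ and consecutive $x,x'\in I_j$ with midpoint $x''$, put
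\[
u(x'')=\Bigl(1+\frac1t\Bigr)\frac{u(x)+u(x')}{2}.
\]
This gives
\begin{equation}\label{eq:split}
\bigl(u(x)+u(x'')\bigr)+\bigl(u(x'')+u(x')\bigr)=\beta\bigl(u(x)+u(x')\bigr).
\end{equation}
Let $w(x,y)=u(x)u(y)$. Let $\Gamma_j$ be the grid graph on $I_j\times I_j$ in which an edge $e=vv'$ has length $\ell(e)=\beta^j(w(v)+w(v'))$. By~\eqref{eq:split}, an edge of $\Gamma_j$ is exactly as long as the two edges of $\Gamma_{j-1}$ that run along it. We therefore view $\Gamma_j$, suitably subdivided, as a subgraph of $\Gamma_{j-1}$. The host is $\Gamma_0$, drawn in the square $[0,N]^2$.

A \emph{$j$-cell} is a closed square $Q$ of side $2^j$ with corners in $I_j\times I_j$. Its \emph{scale} is $\lambda(Q)=\beta^jw(v)$, where $v$ is its lower left corner. We write $Q[a]$ for the block of $(2a+1)\times(2a+1)$ $j$-cells centered at $Q$, clipped to $[0,N]^2$.

\begin{lem}\label{lem:weights}
\begin{enumerate}
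\item[(a)] We have $u\geq1$ and $\sum_{x\in I_0}u(x)\leq2N^{1+1/t}$.
\item[(b)] If a $j$-cell $Q$ lies in the $(j+1)$-cell $Q'$, then $\frac32\leq\lambda(Q')/\lambda(Q)\leq3$.
\item[(c)] For a $j$-cell $Q$, every edge of $\Gamma_j$ in $Q[t^2-1]$ has length between $\lambda(Q)$ and $4\lambda(Q)$, and every $j$-cell in $Q[t^2-1]$ has scale within a factor $2$ of $\lambda(Q)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $R=\frac{t+1}{t-1}$. We claim that the values of $u$ at consecutive elements of $I_j$ differ by a factor of at most $R$. This is clear for $j=m$. If it holds for $x,x'$ with midpoint $x''$, then
\[
1=\Bigl(1+\frac1t\Bigr)\frac{1+1/R}{2}\;\leq\;\frac{u(x'')}{u(x)}\;\leq\;\Bigl(1+\frac1t\Bigr)\frac{1+R}{2}=R,
\]
and likewise with $x'$ in place of $x$. Downward induction gives the claim and also $u\geq1$. By~\eqref{eq:split}, $\sum_{x<N}(u(x)+u(x+1))=2\beta^m$. Since $\beta\leq2^{1+1/t}$, this proves~(a). The ratio in~(b) lies between $\beta R^{-2}$ and $\beta R^2$, which suffices for large $t$.

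For~(c), take $x,x'\in I_j$ with $|x-x'|\leq t^22^j$, and let $i=\min\{m-j,\lceil2\log_2t\rceil\}$. Round both numbers down to $I_{j+1},\dots,I_{j+i}$ in turn. Each step changes $u$ by a factor of at most $R$, and the final numbers are equal or consecutive in $I_{j+i}$. Thus $u(x)/u(x')\leq R^{2i+1}$. So on the vertices of $\Gamma_j$ in $Q[t^2-1]$, the function $w$ is within a factor $R^{4i+2}=e^{O((\log t)/t)}\leq2$ of its value at the lower left corner of $Q$. This implies~(c).
\end{proof}

\paragraph{Selectors.}
We next encode $\I$ in a graph $W$ with integer edge lengths. Let $D=3q\cdot2^{q^2}$ and $\rho=3D$. A \emph{selector} contains a path $v_1,\dots,v_\sigma$, whose vertices are its \emph{options}. It also has a leaf, the \emph{guard}, attached to $v_\sigma$ by an edge of length $\rho-L$, where $L$ is the length of the path. There are two kinds of selectors.
\begin{itemize}
\item In a \emph{relay}, $\sigma=q$ and the path has edges of length $1$. The option $v_a$ has \emph{value} $a$.
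\item A \emph{ladder} is specified by $\sigma\leq q^2$ and a map $\varphi\colon[\sigma]\to\{0,\dots,q-1\}$. Put $\xi_\tau=q2^\tau$. The ladder has a second path $v'_1,\dots,v'_\sigma$. The edges $v_\tau v_{\tau+1}$ and $v'_\tau v'_{\tau+1}$ have length $\xi_{\tau+1}-\xi_\tau$, and for each $\tau$ there is a \emph{rung} $v_\tau v'_\tau$ of length $\xi_\tau+\varphi(\tau)$.
\end{itemize}
The \emph{ports} of a selector are $v_1$, $v_\sigma$, and, in a ladder, $v'_\sigma$. Within a selector, each option is at distance at most $D$ from every vertex other than the guard.

Give both $v_\tau$ and $v'_\tau$ the \emph{position} $\xi_\tau$. Every path between two such vertices is at least as long as the difference of their positions. So a path from $v_\tau$ to $v'_\sigma$ through the rung with index $\tau'$ has length at least $|\xi_\tau-\xi_{\tau'}|+\xi_\sigma+\varphi(\tau')$. As distinct positions differ by more than $q$, the best choice is $\tau'=\tau$. Similarly, a path from $v_\sigma$ through this rung has length at least $(\xi_\sigma-\xi_{\tau'})+\xi_{\tau'}$. Hence, within a ladder,
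\begin{equation}\label{eq:ladder}
\dist(v_\tau,v_{\tau'})=|\xi_\tau-\xi_{\tau'}|,\qquad
\dist(v_\tau,v'_\sigma)=\xi_\sigma+\varphi(\tau),\qquad
\dist(v_\sigma,v'_\tau)\geq\xi_\sigma.
\end{equation}

\paragraph{Links.}
Let $\pi$ and $\pi'$ be ports of distinct selectors $A$ and $A'$, and let $\theta\in[0,D]$ be an integer. A \emph{link} from $\pi$ to $\pi'$ with \emph{threshold} $\theta$ is a path of length $2\rho+1-\theta$ between these ports. Its interior vertices lie at the distances $\rho+1-\dist(v,\pi)$ from $\pi$, where $v$ ranges over the options of $A$. Options $v$ of $A$ and $v'$ of $A'$ \emph{satisfy} the link if
\[
\dist(v,\pi)+\dist(v',\pi')\leq\theta.
\]
The distances from options to ports are measured inside the selectors. Note that a link is longer than $\rho$, and that its interior vertices are at distance at least $\rho-D=2D$ from both of its ends.

\paragraph{Tiles and wires.}
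Write $S_{x,y}=\{(a_1,b_1),\dots,(a_\sigma,b_\sigma)\}$. The \emph{tile} of $S_{x,y}$ has four ladders with $\sigma$ options each, called right, top, left, and bottom. In this order, their maps $\varphi(\tau)$ are
\[
a_\tau-1,\qquad b_\tau-1,\qquad q-a_\tau,\qquad q-b_\tau.
\]
The option $v_\tau$ has \emph{value} $a_\tau$ in the right and left ladders, and value $b_\tau$ in the other two. In cyclic order, we link $v_\sigma$ of each ladder to $v_1$ of the next one, with threshold $\xi_\sigma-\xi_1$. By~\eqref{eq:ladder}, options with indices $\tau$ and $\tau'$ satisfy such a link exactly if $\tau'\leq\tau$. We draw the tile inside the $0$-cell $[x-1,x]\times[y-1,y]$. The option paths and the four links form a cycle, with the guards inside it and the paths $v'_1,\dots,v'_\sigma$ outside.

Consider two tiles whose cells share an edge $e$ of $\Gamma_0$, and put $n_e=\lceil40\ell(e)\rceil$. We join the tiles by a \emph{wire}, which is an alternating chain of $2n_e$ links and $2n_e-1$ relays. It runs from $v'_\sigma$ of the right ladder of one tile to the corresponding port of the left ladder of the other, or from a top ladder to a bottom ladder. It enters each relay at $v_q$ and leaves it at $v_1$.

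Consider a link of the wire. An option of value $a$ is at distance $\alpha+a$ from the port where the link starts, with $\alpha=-1$ for a relay and $\alpha=\xi_\sigma-1$ for a ladder. An option of value $a'$ is at distance $\alpha'-a'$ from the port where the link ends, with $\alpha'=q$ for a relay and $\alpha'=\xi_\sigma+q$ for a ladder. We give the link the threshold $\alpha+\alpha'\in[0,D]$. It is then satisfied exactly if $a\leq a'$.

The tiles and wires form the graph $W$. Let $k_W$ be the number of its selectors.

\paragraph{The graph $G_\I$.}
Divide all lengths of $W$ by $2\rho$. Draw each wire so that it crosses its edge $e$ once, at the midpoint of $e$, and so that the crossing point is the vertex $v_1$ of its middle relay. Subdivide $e$ at this vertex, which we call a \emph{terminal}. The union of $W$ and the host is $G_\I$. It is planar and has maximum degree $4$. Put $k=k_W+(N+1)^2$. By Lemma~\ref{lem:weights}(a), the edges of $\Gamma_0$ have total length at most $4(\sum_xu(x))^2\leq16N^{2+2/t}$, and hence
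\begin{equation}\label{eq:k}
\kappa^2\leq k=O(\kappa^{2+2/t}).
\end{equation}

All host edges have length at least $1$, even after subdivision. So in a solution of cost at most $\frac12$, each of the $(N+1)^2$ vertices of $\Gamma_0$ is a center that covers only itself, and host edges are of no use for covering $W$. Thus $G_\I$ has $k$ centers of cost at most $\frac12$ if and only if the unscaled graph $W$ has $k_W$ centers of cost at most $\rho$. We work with the unscaled $W$ for the rest of this section.

\begin{lem}\label{lem:cover}
\begin{enumerate}
\item[(a)] The ball of radius $\rho$ around a guard consists of the guard and the options of its selector. The ball of radius $\rho$ around an option contains its whole selector.
\item[(b)] Choose one option in each selector. The balls of radius $\rho$ around these options cover $W$ if and only if all links are satisfied.
\end{enumerate}
\end{lem}
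\begin{proof}
A path of length at most $\rho$ cannot traverse a whole link. Another vertex is within distance $\rho$ of the guard exactly if it is within distance $L\leq D$ of $v_\sigma$. This holds for all options. It fails for the vertices $v'_\tau$ by~\eqref{eq:ladder}, since $L<\xi_\sigma$, and it fails outside the selector, where all vertices are at distance at least $2D$. The second statement of~(a) follows as $D\leq\rho$.

For~(b) it remains to consider the interior of a link from $\pi$ to $\pi'$. It can be reached within distance $\rho$ only from the chosen options $v,v'$ at its two ends, through $\pi$ and $\pi'$, respectively. Let $\delta=\dist(v,\pi)$ and $\delta'=\dist(v',\pi')$. The interior vertices have integer distances from $\pi$. So those not covered by $v$ are the ones at distance at least $\rho+1-\delta$ from $\pi$, and by construction one of them is at exactly this distance. They are all covered by $v'$ if and only if
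\[
(2\rho+1-\theta)-(\rho+1-\delta)+\delta'\leq\rho,
\]
that is, if and only if $\delta+\delta'\leq\theta$.
\end{proof}

\subsection{From a grid tiling to centers of cost $\rho$}

Suppose that $\I$ has a solution. In all four ladders of a tile, choose the option whose index is that of the selected pair. This satisfies the links of the tile. In every relay of a wire, choose the value that was chosen in the ladder where the wire starts. All links of the wire except the last then compare equal values, and the last one compares two values that are in the right order because we started from a solution of $\I$. By Lemma~\ref{lem:cover}(b), these $k_W$ centers have cost at most $\rho$.

\subsection{From centers of cost $\rho$ to a grid tiling}

Suppose that at most $k_W$ centers cover $W$ with radius $\rho$. By Lemma~\ref{lem:cover}(a), the $k_W$ balls of radius $\rho$ around the guards are disjoint. Each contains a center, so each contains exactly one, and there are no other centers. A center on a guard can be moved to its only neighbour without uncovering any vertex. We may thus assume that one option is chosen in each selector, and then all links are satisfied by Lemma~\ref{lem:cover}(b).

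The chosen indices do not increase as we go around the cycle of a tile. They are therefore equal, and they specify one pair of $S_{x,y}$. The chosen values do not decrease along a wire. Hence these pairs form a solution of $\I$.

\section{Properties of the constructed graph}\label{sec:prop}

In this section we treat every edge as an interval of its length, and balls include the points inside edges. A \emph{geodesic} is a shortest path between two such points. A graph is \emph{$K$-thin} if, for all $r$, each ball of radius $r$ has total length at most $Kr$. We will use the following fact.
\begin{itemize}
\item[($*$)] If a $K$-thin subgraph $H$ meets the rest of a graph in at most $b$ vertices, then a ball of radius $r$ in the whole graph contains length at most $(b+1)Kr$ of $H$.
\end{itemize}
Indeed, each point of $H$ in the ball is within distance $r$, measured in $H$, of the center of the ball or of one of these $b$ vertices.

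Our bounds on the three dimensions depend only on the following features of $G_\I$, which lets us use them again in Section~\ref{sec:apx}.

\begin{dfn}
A \emph{patched grid} is a plane graph of maximum degree $4$ obtained from $\Gamma_0$ as follows. Some edges are subdivided at their midpoints, which are called terminals. In some $0$-cells $Q$ a connected graph, the \emph{patch} of $Q$, is drawn. A patch meets the boundary of $Q$ in at least one terminal and in no other points, and
\begin{enumerate}
\item[(P1)] each path in it between two different terminals is longer than $16\lambda(Q)$,
\item[(P2)] its total length is $O(\lambda(Q))$, and
\item[(P3)] it is $O(1)$-thin.
\end{enumerate}
\end{dfn}

The constants in (P2) and (P3) are absolute, and $t_0$ is chosen large in terms of them.

\begin{lem}\label{lem:patched}
The graph $G_\I$ is a patched grid.
\end{lem}
\begin{proof}
A patch consists of a tile and at most four half-wires. Each side $e$ of its cell $Q$ satisfies $1\leq\lambda(Q)\leq\ell(e)\leq4\lambda(Q)$. After scaling, each link is longer than $\frac12$, and each link and each selector has total length $O(1)$. A half-wire has $n_e$ links, so (P1) and (P2) follow.

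Thinness is invariant under scaling, so we check (P3) with the unscaled lengths. By~($*$) it suffices to consider single paths, half-wires, and ladders without their guards. Paths are $2$-thin. A half-wire is a path with pendant edges of length at most $\rho$, attached more than $\rho$ apart. A ball of radius $r$ meets $O(1+r/\rho)$ of these edges, each in length $O(\min\{r,\rho\})$, for a total of $O(r)$.

In a ladder, the ball contains length at most $2r$ of each of the two paths. The rungs with $\xi_\tau\leq2r$ have total length $O(r)$, by a geometric sum. The positions of any two other rungs differ by more than $2r$, so the ball meets at most one of them, in length $O(r)$.
\end{proof}

From now on let $X$ be any patched grid. The next lemma is the reason for our choice of $u$.

\begin{lem}\label{lem:round}
Let $1\leq j\leq m$ and let $P$ be a shortest path of $\Gamma_{j-1}$.
\begin{enumerate}
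\item[(a)] If both ends of $P$ are vertices of $\Gamma_j$, then $P$ runs along $\Gamma_j$.
\item[(b)] If $P$ contains no vertex of $\Gamma_j$, then it has fewer than $20t$ edges.
\end{enumerate}
\end{lem}
\begin{proof}
We round each $x\in I_{j-1}$ to a random $\hat x\in I_j$. If $x\in I_j$, let $\hat x=x$. Otherwise let $x^-<x<x^+$ be its neighbours in $I_j$, and write $a=u(x^-)$, $\mu=u(x)$, $b=u(x^+)$. Choose $\hat x=x^+$ with probability $(a+\mu)/(a+b+2\mu)$, and $\hat x=x^-$ otherwise. Using $2ab\leq(a+b)^2/2$, we get
\begin{equation}\label{eq:gain}
\mathbb E[u(\hat x)]=\frac{2ab+\mu(a+b)}{a+b+2\mu}\leq\frac{a+b}{2}=\frac{t}{t+1}\,u(x).
\end{equation}
Moreover, if $x,x'$ are consecutive in $I_{j-1}$ and lie in the interval between consecutive $x^-,x^+\in I_j$, then by~\eqref{eq:split}
\[
\Pr[\hat x\neq\hat x']=\frac{u(x)+u(x')}{\beta\,(u(x^-)+u(x^+))}.
\]

Apply this rounding to the columns and, independently, to the rows of $\Gamma_{j-1}$. The horizontal edge from $(x,y)$ to $(x',y)$ has length $\beta^{j-1}(u(x)+u(x'))u(y)$. Its image is a single vertex if $\hat x=\hat x'$, and otherwise an edge of $\Gamma_j$ of length $\beta^j(u(x^-)+u(x^+))u(\hat y)$. The expected length of the image is thus $\beta^{j-1}(u(x)+u(x'))\,\mathbb E[u(\hat y)]$. Vertical edges behave symmetrically. So an edge that runs along $\Gamma_j$ keeps its length in expectation, and by~\eqref{eq:gain} every other edge shrinks in expectation to at most $\frac t{t+1}$ times its length.

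In case~(a), the image of $P$ is a walk with the same ends as $P$. If $P$ used an edge off $\Gamma_j$, some outcome would be shorter than $P$, which is impossible.

For~(b), suppose otherwise and shorten $P$ to exactly $20t$ edges. None of them runs along $\Gamma_j$, since each such edge has an end that is a vertex of $\Gamma_j$. Let $\lambda$ be the scale of a $(j-1)$-cell at the first vertex of $P$. By Lemma~\ref{lem:weights}(c), all edges on $P$ or within two steps of it have length in $[\lambda,4\lambda]$. Each end of $P$ is at most two edges away from its image. Therefore
\[
\ell(P)\leq\frac t{t+1}\,\ell(P)+16\lambda,
\]
and so $20t\lambda\leq\ell(P)\leq16(t+1)\lambda$. This is false for $t>4$.
\end{proof}

The boundary of a cell $Q$ has length at most $16\lambda(Q)$. By (P1), a geodesic of $X$ between two points on $\Gamma_0$ therefore never crosses a patch, and it stays on $\Gamma_0$. Induction with Lemma~\ref{lem:round}(a) now shows that
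\begin{equation}\label{eq:convex}
\text{every geodesic of $X$ between two vertices of $\Gamma_j$ is a shortest path of $\Gamma_j$.}
\end{equation}

For a cell or a block of cells $Q$, let $X(Q)$ be the part of $X$ drawn in $Q$. For each point $z$ of $X$, fix nested cells $Q_0(z)\subseteq\dots\subseteq Q_m(z)$ containing $z$, where $Q_j(z)$ is a $j$-cell, and put $\lambda_j(z)=\lambda(Q_j(z))$.

\begin{lem}\label{lem:cells}
There is a constant $C$ such that the following holds for every $j$-cell $Q$, with $\lambda=\lambda(Q)$.
\begin{enumerate}
\item[(a)] Any two points of $X(Q)$ are at distance at most $C\lambda$.
\item[(b)] If $z\in X(Q)$ and $r\leq t^2\lambda/2$, then $B_z(r)\subseteq X(Q[a])$ for $a=\lceil r/\lambda+3C\rceil$.
\item[(c)] If in addition $j=0$, then $B_z(r)$ has total length $O(r+r^2/\lambda)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $z\in X(Q)$ take nested cells $Q_0\subseteq\dots\subseteq Q_j=Q$ containing $z$. By (P2), $z$ is within distance $O(\lambda(Q_0))$ of the boundary of $Q_0$. The boundary of $Q_i$ meets that of $Q_{i+1}$, and its length is at most $16\lambda(Q_i)\leq16(2/3)^{j-i}\lambda$ by Lemma~\ref{lem:weights}(b). Summing over $i$ proves~(a).

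In~(b) we have $a+1\leq t^2-1$, as $t$ is large. A path from $z$ that leaves $X(Q[a])$ contains a point $z'$ in a cell $Q'$ of $Q[a+1]$ that is not in $Q[a]$. Let $v,v'$ be the lower left corners of $Q,Q'$. Every path from $v$ to $v'$ in $\Gamma_j$ has at least $a+1$ edges, and the first $a+1$ of them lie in $Q[a+1]$. So $\dist(v,v')\geq(a+1)\lambda$ by~\eqref{eq:convex} and Lemma~\ref{lem:weights}(c). Since $\lambda(Q')\leq2\lambda$, part~(a) gives $\dist(z,z')\geq(a+1-3C)\lambda>r$. This proves~(b).

By~(b), the ball in~(c) meets $O(1+r^2/\lambda^2)$ cells, all of scale at most $2\lambda$. By (P2), (P3), and~($*$), each of them contributes length $O(\min\{r,\lambda\})$.
\end{proof}

\begin{lem}\label{lem:dd}
Both $X$ and its vertex set have doubling dimension $O(1)$.
\end{lem}
\begin{proof}
To cover $B_z(2r)$, let $j$ be the largest index with $2C\lambda_j(z)\leq r$. If $j=m$, then all of $X$ has diameter at most $r$. If $j<m$, then $r<6C\lambda_j(z)$ by Lemma~\ref{lem:weights}(b). By Lemma~\ref{lem:cells}, the ball then lies in $O(1)$ $j$-cells, each of diameter at most $2C\lambda_j(z)\leq r$.

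If there is no such index, then $B_z(3r)$ has total length $O(r)$ by Lemma~\ref{lem:cells}(c). Take a maximal set of points of $B_z(2r)$ with pairwise distances more than $r$. The balls of radius $r$ around them cover $B_z(2r)$. If there are at least two points, then the balls of radius $r/2$ around them are disjoint subsets of $B_z(3r)$, each of length at least $r/2$. So there are $O(1)$ points.

Passing to a subset of a metric space at most doubles the doubling dimension, which gives the claim for the vertex set.
\end{proof}

We turn to the highway dimension. First we show that a geodesic cannot avoid a coarse grid for long.

\begin{lem}\label{lem:long}
There is a constant $C'\geq C$ such that, for $0\leq j\leq m$, a geodesic $P$ containing no vertex of $\Gamma_j$ has length at most $C't\lambda_j(z)$ for every point $z$ on $P$.
\end{lem}
\begin{proof}
Consider first a geodesic with no vertex of $\Gamma_0$ in its interior. It contains at most one terminal, because between two terminals it would stay on $\Gamma_0$ and pass through such a vertex. Hence it splits into at most two pieces, each lying in a single $0$-cell.

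If $P$ contains a vertex of $\Gamma_i$, let $P_i$ be the subpath between the first and the last such vertex. By~\eqref{eq:convex} it is a shortest path of $\Gamma_i$. These subpaths are nested, $P\supseteq P_0\supseteq\dots\supseteq P_J$, where $J<j$. By Lemma~\ref{lem:round}(b), $P_J$ has fewer than $20t$ edges of $\Gamma_J$. For $i<J$, each of the two parts of $P_i$ outside $P_{i+1}$ meets the vertices of $\Gamma_{i+1}$ only at one end, so it has at most $20t$ edges of $\Gamma_i$. The parts of $P$ outside $P_0$, or all of $P$ if $P_0$ does not exist, are covered by the previous paragraph.

Altogether, $P$ consists of at most four pieces lying in $0$-cells and, for each $i<j$, at most $40t$ edges of $\Gamma_i$. In the drawing, each coordinate therefore varies along $P$ by at most $4+\sum_{i<j}40t\,2^i\leq44t\,2^j$. So all $j$-cells meeting $P$ lie in $Q_j(z)[44t+1]$. By Lemma~\ref{lem:weights}, each $i$-cell meeting $P$, for $i\leq j$, has scale at most $2(2/3)^{j-i}\lambda_j(z)$. By Lemma~\ref{lem:cells}(a), each piece and each edge listed above has length at most $C$ times the scale of its cell. Summing the geometric series gives $O(t\lambda_j(z))$.
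\end{proof}

\begin{lem}\label{lem:hubs}
For every point $z$ and every $r>0$, some set of $O(t)$ points hits all geodesics of length $r$ that start in $B_z(r/4)$.
\end{lem}
\begin{proof}
Let $j$ be the largest index with $20C't\lambda_j(z)\leq r$. If $j=m$, then $r$ exceeds the diameter of $X$ and there is nothing to hit. Otherwise we find a subgraph $Y$ such that
\begin{enumerate}
\item[(i)] $Y\cap B_z(r)$ has total length $O(tr)$, and
\item[(ii)] each of the geodesics in question lies in $Y$, apart from its first and last tenth.
\end{enumerate}
If there is no such index $j$, then $r<20C't\lambda_0(z)$, and $Y=X$ works by Lemma~\ref{lem:cells}(c).

If $j<m$, take $Y=\Gamma_j$. As $r<60C't\lambda_j(z)$, Lemma~\ref{lem:cells}(b) puts $B_z(2r)$ in a block $Q_j(z)[a]$ with $a=O(t)$. By Lemma~\ref{lem:weights}(c), the edges of $\Gamma_j$ in this block have total length $O(t^2\lambda_j(z))=O(tr)$, which gives~(i). The same lemma gives $\lambda_j(z')\leq2\lambda_j(z)$ for all $z'\in B_z(2r)$. By Lemma~\ref{lem:long}, a geodesic in $B_z(2r)$ without a vertex of $\Gamma_j$ thus has length at most $r/10$. So each of our geodesics contains such a vertex within distance $r/10$ of either end, and~(ii) follows from~\eqref{eq:convex}.

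Let $Y_\varrho$ be the set of points of $Y$ at distance exactly $\varrho$ from $z$. Along each edge, $\dist(z,\cdot)$ is piecewise linear with slopes $\pm1$. Hence $\int_{0.4r}^{0.6r}|Y_\varrho|\,d\varrho$ is at most the length of $Y\cap B_z(r)$, and by~(i) some $\varrho\in[0.4r,0.6r]$ has $|Y_\varrho|=O(t)$.

A geodesic of length $r$ starting in $B_z(r/4)$ ends at distance at least $3r/4$ from $z$, so it contains a point at distance $\varrho$ from $z$. The distance of this point from the start differs from $\varrho$ by at most $r/4$, and so lies in $[0.15r,0.85r]$. By~(ii), the point is in $Y_\varrho$.
\end{proof}

\begin{lem}\label{lem:hd}
A patched grid has highway dimension $c^{O(1)}t$ and skeleton dimension $O(t)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:dd}, $B_v(cr)$ is covered by $c^{O(1)}$ balls of radius $r/4$. By Lemma~\ref{lem:hubs}, some $c^{O(1)}t$ points then hit all geodesics of length $r$ that start in $B_v(cr)$. Every shortest path to be hit in Definition~\ref{dfn:hd} begins with such a geodesic. A path between vertices that contains an interior point of an edge also contains both ends of that edge. So we may replace each point inside an edge by an end of the edge, and then discard the vertices outside $B_v(cr)$.

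For the skeleton dimension we argue as in~\cite{KV}. Each point counted in Definition~\ref{dfn:sd} starts a geodesic of length $r/2$ that descends in the tree. These geodesics are pairwise disjoint and start in $B_v(r)$. By Lemmas~\ref{lem:dd} and~\ref{lem:hubs}, they can all be hit by $O(t)$ points, so there are $O(t)$ of them.
\end{proof}

\begin{rem}\label{rem:variants}
The definition in~\cite{ADFGW} asks to hit every shortest path $P$ that can be extended, by at most one vertex at each end, to a shortest path $P'$ that is longer than $r$ and meets $B_v(2r)$. Such a path $P'$ contains a geodesic of length $r/2$ starting in $B_v(2r)$, and all these geodesics are hit by $O(t)$ points. Every edge of $P'$ has an end on $P$. As the degrees are at most $4$, the ends of all edges that contain one of the points form a hitting set of size $O(t)$.

To make shortest paths unique, scale all lengths and the target cost to integers, and add $\eta2^{-i}$ to the length of the $i$-th edge, for a small $\eta\in(0,1)$. Every new shortest path is an old one, and distances grow by less than $\eta$, so both of our reductions remain valid. Each edge grows by a factor less than $2$, so the doubling dimension stays bounded. A part of length $r$ of a new shortest path is an old geodesic of length at least $r/2$. The proof of Lemma~\ref{lem:hd} and the argument above use only such parts, so their bounds persist.
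\end{rem}

\begin{lem}\label{lem:pw}
The graph $G_\I$ has pathwidth $O(\kappa)$.
\end{lem}
\begin{proof}
Deleting the at most $12$ ports of the ladders in a patch leaves caterpillars and subgraphs of grids with two rows. These have pathwidth at most $2$, so each patch has a path decomposition of width $O(1)$.

Process the columns of $0$-cells from left to right. For each column, let $Z$ be the set of the $O(N)$ vertices on the boundaries of its cells. Output the bag $Z$, followed by the decompositions of the patches of the column with $Z$ added to each bag. Every edge lies in some bag. A boundary vertex occurs in all bags of one column or of two consecutive columns, and any other vertex occurs only in consecutive bags of its own patch. The bags have size $O(N)=O(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $G_\I$ has $(\kappa q)^{O(1)}$ vertices, and its edge lengths have $O(q^2+m\log t)$ bits. For the values of $t$ below it can be built in polynomial time. By Section~\ref{sec:red}, it has $k$ centers of cost at most $\frac12$ exactly if $\I$ has a solution. It is planar and has maximum degree $4$. By Lemmas~\ref{lem:patched}, \ref{lem:dd}, \ref{lem:hd}, and~\ref{lem:pw}, it has doubling dimension $O(1)$, pathwidth $O(\kappa)$, and $h,s=O(t)$ for fixed $c$. The value of $k$ is bounded in~\eqref{eq:k}.

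For~(a), take $t=t_0$. For~(b), take $t=\max\{t_0,\lceil1/\eps\rceil\}$. Then $(2+2/t)(\frac12-\eps)<1$, and so $p+k^{1/2-\eps}=O(\kappa)$. For~(c), take $t=\max\{t_0,\lceil\log_2\kappa\rceil\}$. Then $k=\Theta(\kappa^2)$, and so $p+\sqrt k=O(\kappa)$ and $h,s=O(\log k)$. In both of the last two cases, an algorithm as in the theorem would solve \gti{} in time $f'(\kappa)\cdot q^{o(\kappa)}$ for a computable $f'$, contradicting ETH.
\end{proof}

\section{Hardness of approximation for constant highway dimension}\label{sec:apx}

We prove Theorem~\ref{thm:apx} by placing an instance of \textsc{Dominating Set} in the host grid. This problem is NP-hard on planar graphs of maximum degree $3$~\cite{GJ}. Let $H$ be such a graph, without isolated vertices, and let $k_H$ be the bound on the size of the dominating set.

We need the well-known fact that replacing an edge $xy$ by a path $x,a,b,c,y$ increases the domination number by exactly $1$. A dominating set of the old graph extends to the new graph by adding $c$ if it contains $x$, otherwise $a$ if it contains $y$, and otherwise $b$. Conversely, a dominating set of the new graph contains at least one of $a,b,c$. If it contains two or more, replace them by $x$. If it contains exactly one, delete it. This is safe because choosing only $a$ forces $y$ into the set, and choosing only $c$ forces $x$.

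A planar graph of maximum degree at most $4$ can be drawn, in polynomial time, on a square grid of polynomial size, with its vertices at grid points and its edges as internally disjoint grid paths~\cite{Val,TT}. So some subdivision $W_0$ of $H$ is a subgraph of a grid with $N\times N$ vertices, where $N=2^m$ is polynomial in the size of $H$. Construct $\Gamma_0$ for this $N$ and $t=t_0$, and put the vertices of $W_0$ at the centers of the $0$-cells. Each edge of $W_0$ then crosses one edge $e$ of $\Gamma_0$ at its midpoint.

Replace that edge of $W_0$ by a path with $2n_e$, $2n_e+1$, or $2n_e+2$ edges, where $n_e=\lceil40\ell(e)\rceil$ as before. Make these choices so that each edge of $H$ turns into a path whose number of edges is $1$ modulo $3$. The resulting graph $W$ arises from $H$ by some number $g$ of the replacements described above. Give all edges of $W$ length $\frac12$. On each of the new paths, identify the vertex after the first $n_e$ edges with the midpoint of $e$. Let $G$ be the union of $W$ and the host, and let $k=k_H+g+(N+1)^2$.

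Each patch of $G$ is a subdivided star with at most three legs, whose lengths lie between $20\lambda(Q)$ and $O(\lambda(Q))$. Hence $G$ is a patched grid. By Lemmas~\ref{lem:dd} and~\ref{lem:hd}, its doubling, highway, and skeleton dimensions are bounded by a constant $h_0$.

All host edges have length at least $1$. As in Section~\ref{sec:red}, $G$ therefore has $k$ centers of cost at most $\frac12$ if and only if $W$ has a dominating set of size at most $k_H+g$. This in turn holds if and only if $H$ has a dominating set of size at most $k_H$. No distance in $G$ lies strictly between $\frac12$ and $1$, so in the remaining case every solution has cost at least $1$. A $(2-\eps)$-approximation distinguishes the two cases.

Finally, $G$ has polynomial size, and multiplying all lengths by $2(2t_0)^{2m}=N^{O(1)}$ makes them polynomially bounded integers. This completes the proof of Theorem~\ref{thm:apx}.

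\end{document}
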